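\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title{Uniform Lipschitz regularity and the sharp vanishing viscosity rate for the compressible Navier--Stokes equations with Navier-slip boundary conditions}
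\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations with viscosity of order $\e$ and general Navier-slip boundary conditions in a bounded three-dimensional domain. Take any solution of the compressible Euler equations in $L^\infty(0,T;H^s)$, $s>5/2$, without vacuum. We prove that for small $\e$ the viscous solution with the same initial data exists on all of $[0,T]$ and is bounded in $W^{1,\infty}$ uniformly in $\e$. The data need not satisfy any viscous compatibility condition, not even the Navier condition itself. The velocity converges in $L^\infty$ at the rate $\e^{1/2}$, which is exact unless the Euler flow satisfies the Navier condition. The density converges in $W^{1,\infty}$.

\medskip\noindent
AMS: 35Q35, 35B65, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain with boundary $\Gamma$ and outward unit normal $n$. A viscous isentropic gas in $\Omega$ obeys
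\begin{equation}\label{NS}
\begin{cases}
\rho^\e_t+\dv(\rho^\e u^\e)=0,\\
\rho^\e(u^\e_t+u^\e\cdot\nabla u^\e)+\nabla p(\rho^\e)=\e\cL u^\e,
\end{cases}
\qquad \cL=\mu\Delta+(\mu+\lambda)\nabla\dv,
\end{equation}
where $p(\rho)=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda>0$. We impose the general Navier-slip conditions
\begin{equation}\label{BC}
u^\e\cdot n=0,\qquad (Su^\e\, n+Au^\e)_{\rm tan}=0\qquad\text{on }\Gamma .
\end{equation}
Here $Su=\frac12(\nabla u+\nabla u^T)$, and $A$ is a smooth symmetric matrix with no sign condition. The formal limit as $\e\to0$ is the Euler system
\begin{equation}\label{Eu}
\bar\rho_t+\dv(\bar\rho\bar u)=0,\qquad \bar\rho(\bar u_t+\bar u\cdot\nabla\bar u)+\nabla p(\bar\rho)=0,\qquad \bar u\cdot n|_\Gamma=0 .
\end{equation}

For incompressible fluids, Iftimie and Sueur \cite{IS} showed that \eqref{BC} produces a boundary layer of width and amplitude $\sqrt\e$. Masmoudi and Rousset \cite{MR} obtained uniform conormal and Lipschitz bounds on a short time interval. Ayd\i n and Kukavica \cite{AK} and Ayd\i n \cite{Ay} have since lowered the required conormal regularity in the half-space. The rate $\sqrt\e$ in $L^\infty$ was proved by Wang, Xin and Zang \cite{WXZ} for $H^6$ data satisfying the boundary condition $\curl u\times n=0$.

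For compressible fluids, Wang and Williams \cite{WW} justified high-order boundary layer expansions of smooth solutions in the half-plane. Sueur \cite{Su} proved convergence of weak solutions in the energy space, and Paddick \cite{Pa} obtained uniform conormal estimates in the half-space.

The work closest to ours is that of Wang, Xin and Yong \cite{WXY}, on general three-dimensional domains. They assume that the data are uniformly bounded in a space-time conormal space of order $m\ge6$, and are limits of smooth data satisfying the viscous compatibility conditions up to order $m-1$. They obtain uniform conormal and Lipschitz bounds on a short interval $[0,T_0]$, and convergence in $L^\infty$ at the rate $\e^{3/10}$. They leave the expected rate $\e^{1/2}$ as an open problem. The later results for heat-conducting fluids \cite{Wa,Sun} and for the Navier--Stokes--Poisson system \cite{LW} also use conormal spaces of order at least six, compatible data and a short time interval.

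Our purpose is to remove these restrictions. We assume only that the Euler solution exists in a Sobolev space which embeds in $W^{1,\infty}$. By a \emph{strong solution} of \eqref{NS}--\eqref{BC} we mean a solution with
\[
\inf\rho^\e>0,\qquad(\rho^\e,u^\e)\in L^\infty(0,T;W^{1,\infty}),\qquad u^\e\in H^1(0,T;L^2)\cap L^2(0,T;H^2).
\]

\begin{theorem}[Uniform Regularity]\label{thm1}
Let $s>5/2$ and $0<T<\infty$. Let $(\bar\rho,\bar u)\in L^\infty(0,T;H^s(\Omega))$ solve \eqref{Eu}, with $\inf\bar\rho>0$. There are $\e_0>0$ and $C_0$ such that, for $0<\e\le\e_0$, the problem \eqref{NS}--\eqref{BC} with initial data $(\bar\rho,\bar u)|_{t=0}$ has a unique strong solution on $[0,T]$, and
\begin{equation}\label{main}
\rho^\e\ge C_0^{-1},\qquad \sup_{0\le t\le T}\|(\rho^\e,u^\e)(t)\|_{W^{1,\infty}(\Omega)}\le C_0 .
\end{equation}
The constants depend only on $\Omega,A,\mu,\lambda,\gamma,s,T$, a lower bound for $\bar\rho$, and an upper bound for $\|(\bar\rho,\bar u)\|_{L^\infty H^s}$.
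\end{theorem}

To describe the limit we need some notation. Near $\Gamma$, let $z(x)$ be the distance to $\Gamma$ and $y(x)$ the nearest point of $\Gamma$. Put $N=\nabla z$, $\p_z=N\cdot\nabla$ and $\Pi=I-N\otimes N$. Let $\chi(z)$ be a cutoff supported in this collar and equal to $1$ near $\Gamma$. When $u^\e\cdot n=0$, the second condition in \eqref{BC} reads
\[
\Pi\p_zu^\e=Bu^\e,\qquad B=2\Pi A\Pi+\nabla N .
\]
The failure of the Euler flow to satisfy it is measured by
\[
g=(B\bar u-\Pi\p_z\bar u)|_\Gamma .
\]
The boundary layer profile $v^0(t,y,\zeta)\in T_y\Gamma$, $\zeta>0$, solves
\begin{equation}\label{prof}
\begin{cases}
\Pi\big(\p_tv^0+\bar u\cdot\nabla_\Gamma v^0+v^0\cdot\nabla\bar u\big)+\p_z(\bar u\cdot N)\,\zeta\p_\zeta v^0=\dfrac{\mu}{\bar\rho}\,\p_\zeta^2v^0,\\[2mm]
\p_\zeta v^0|_{\zeta=0}=g,\qquad v^0|_{t=0}=0,
\end{cases}
\end{equation}
with coefficients evaluated on $\Gamma$. It is defined along characteristics by the explicit formula \eqref{rep} below.

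\begin{theorem}[Inviscid Limit]\label{thm2}
Under the assumptions of Theorem \ref{thm1}, there is $\beta=\beta(s)>0$ such that, for $0<\e\le\e_0$, $0\le t\le T$ and $2\le q\le\infty$,
\begin{gather}
\big\|u^\e-\bar u-\sqrt\e\,\chi\, v^0(t,y,z/\sqrt\e)\big\|_{L^q}+\|\rho^\e-\bar\rho\|_{L^q}\le C_0\,\e^{\frac12+\frac1{2q}+\beta},\label{r1}\\
\|\nabla(u^\e-\bar u)\|_{L^q}\le C_0\e^{\frac1{2q}},\qquad \|\rho^\e-\bar\rho\|_{H^1}\le C_0\e^{\frac34},\qquad \|\rho^\e-\bar\rho\|_{W^{1,\infty}}\le C_0\e^\beta .\label{r2}
\end{gather}
In particular $\|u^\e-\bar u\|_{L^\infty([0,T]\times\Omega)}\le C_0\sqrt\e$. Moreover,
\begin{equation}\label{r3}
\lim_{\e\to0}\e^{-\frac12-\frac1{2q}}\sup_{t\le T}\|u^\e-\bar u\|_{L^q(\Omega)}=\sup_{t\le T}\|v^0(t)\|_{L^q(\Gamma\times\R_+)},
\end{equation}
and this limit is positive unless $g\equiv0$ on $[0,T]\times\Gamma$.
\end{theorem}

\begin{remark}
The condition $s>5/2$ is the natural threshold for \eqref{main}: for $s\le5/2$ the $H^s$ norm does not control the Lipschitz norm even at $t=0$. The time $T$ may be any time before the Euler solution leaves $H^s$ or reaches vacuum. For $s=3$, local existence for \eqref{Eu} under the inviscid compatibility conditions is classical \cite{BdV,Sc}.
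\end{remark}

\begin{remark}
Theorem \ref{thm2} covers all data in the inviscid limit theorem of \cite{WXY} on a smooth domain. It settles the question about the rate raised there, and it improves the $H^1$ rate for the density from $\e^{1/4}$ to $\e^{3/4}$. A simple example with $g\not\equiv0$ is the steady rigid rotation of a gas in a ball, with $A=I$.
\end{remark}

\begin{remark}
The uniform regularity theorem of \cite{WXY} also admits $\e$-dependent data which already contain a layer, and it bounds higher conormal derivatives. We make no such claims. Those bounds are in fact false in our generality. They include $\p_t\nabla u^\e\in L^\infty$, which forces the initial velocity to satisfy \eqref{BC}.
\end{remark}

We now describe the proof. We assume a Lipschitz bound $K$ and improve it to $C_0\sqrt K$. The analysis separates three ranges of length scales.

First, we subtract a boundary layer of the type found in \cite{IS,WW}, built on a slightly mollified Euler flow. The remainder is of size $\e^{3/4+\delta}$ in a norm containing a single conormal derivative. Together with the Lipschitz bound, this makes the remainder $o(\sqrt\e)$ in $L^\infty$. The energy contains no time derivative of the velocity, which is why no viscous compatibility is needed.

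Second, we treat sound waves with wavelength between $\sqrt\e$ and $\e$. At frequency $M$ they are damped within the time $R=(\e M^2)^{-1}$, so they only feel sources within distance $O(R)$. We recover the damping through a cross term, as in \cite{MN,Da}, and localize the resulting energy at scale $R$. This localization gains a power of $R$.

Third, below the scale $\e$ we control the density through the effective viscous flux \cite{Ho}. The solenoidal part of the velocity is handled in a gauge variable (compare \cite{EL}). Restarting the gauge on time intervals of length $1/K$ gives the sublinear bound $C_0\sqrt K$.

Section 2 collects the tools. The a priori estimates are proved in Section 3, and Theorems \ref{thm1} and \ref{thm2} in Sections 4 and 5. The Appendix contains the local theory for incompatible data.

\section{Preliminaries}

After decreasing $s$, we may assume that
\[
s=\tfrac52+2\sigma,\qquad 0<\sigma\le\tfrac18 .
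\]
We put $\nu=2\mu+\lambda$, so that $\cL=\nu\nabla\dv-\mu\curl\curl$. The norms of $L^2(\Omega)$ and $L^\infty(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. Norms on $\Gamma$ carry single bars, and $[\,\cdot\,]_\sigma$ is the H\"older seminorm in $x$.

A vector field is \emph{tangent} if its normal component vanishes on $\Gamma$. Let $(Z_j)$ be a finite set of generators of the smooth tangent fields, and put
\[
|Zf|=\sum_j|Z_jf|,\qquad \|f\|_1=\|f\|+\|Zf\|.
\]
If $w$ is Lipschitz and tangent, then $w\cdot\nabla$ is a combination of the $Z_j$ with bounded coefficients. For any field $w$,
\begin{equation}\label{pw}
|\nabla w|\le C(|\curl w|+|\dv w|+|Zw|),\qquad |\p_z(w\cdot N)|\le C(|\dv w|+|Zw|),
\end{equation}
the second inequality holding in the collar. For tangent $w$ and $\varphi$ we have
\begin{gather}
\curl w\times N=\Pi\p_zw+(\nabla N)w\quad\text{on }\Gamma,\label{curlN}\\
-\int_\Omega\cL w\cdot\varphi=\fa(w,\varphi)+\mu\int_\Gamma(\Pi\p_zw-Bw)\cdot\varphi,\label{green}
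\end{gather}
where
\[
\fa(w,\varphi)=\int_\Omega\big(\mu\nabla w:\nabla\varphi+(\mu+\lambda)\dv w\dv\varphi\big)+\mu\int_\Gamma Bw\cdot\varphi .
\]
This form is symmetric, and $\fa(w,w)\ge\frac\mu2\|w\|_{H^1}^2-C\|w\|^2$. Boundary terms will be absorbed by the trace inequality $|f|_{L^2}^2\le C\|f\|\|f\|_{H^1}$ and by
\begin{equation}\label{young}
\e a\|f\|^{1/2}\|f\|_{H^1}^{1/2}\le\theta\e\|f\|_{H^1}^2+C_\theta\big(\|f\|^2+\e^{3/2}a^2\big),\qquad \theta>0 .
\end{equation}

\begin{lemma}\label{ineq}
Let $q_\sigma=2/(1-\sigma)$ and $\|\Psi\|_{H^{1/2+\sigma}}\le1$. Then:
\begin{itemize}
\item[(a)] $\sup_z|\Psi(\cdot,z)|_{L^{q_\sigma}(\Gamma)}\le C$ in the collar, and $\|\Psi f\|\le C\|f\|_1$;
\item[(b)] $\|f\|_{L^2(\Omega\cap B_d)}\le C_\theta d^{1-\theta}\|f\|_1$ for every ball $B_d$ of radius $d$ and every $0<\theta<1$;
\item[(c)] $\big|\int_\Omega\Psi\,\p_if\big|\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2}$.
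\end{itemize}
\end{lemma}

\begin{proof}
Work in charts $(y,z)\in\R^2\times\R$. The trace theorem and the embedding $H^\sigma(\R^2)\subset L^{q_\sigma}$ give $\Psi\in L^\infty_zL^{q_\sigma}_y$. Also $\|f\|_{L^2_zL^q_y}\le C_q\|f\|_1$ for every $q<\infty$. H\"older's inequality now gives (a) and (b).

For (c), extend $\Psi$ to $\R^3$ and split it at the frequency $M=\|f\|_{H^1}/\|f\|$. The high part is $O(M^{-1/2})$ in $L^2$. The low part is $O(M^{1/2})$ in $H^1$ and $O(1)$ in $L^2(\Gamma)$. Integrate by parts in the low part.
\end{proof}

We use the following classical gradient estimate; see \cite{Li87} and \cite[Chapters IV and VI]{Li}. Those references treat a scalar equation. Coupling through lower order terms is absorbed by interpolation.

\begin{lemma}\label{schauder}
Let $w=(w_l)$ be a weak solution, in a unit parabolic cylinder or half-cylinder, of
\[
\p_tw_l-\p_i\big(a^{ij}\p_jw_l+(a_0^iw)_l+H_l^i\big)=(a_1^i\p_iw+a_2w+f)_l .
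\]
On the flat boundary, assume that each $w_l$ either vanishes or has conormal flux $(a_3w+k)_l$. Let $(a^{ij})$ be uniformly elliptic, let $a^{ij},a_0^i,a_3$ be bounded in $C^{\sigma,\sigma/2}$, and let $a_1^i,a_2$ be bounded. Then, on the cylinder of half the size,
\[
\|w\|_{L^\infty}+\|\nabla w\|_{C^{\sigma,\sigma/2}}\le C\big(\|w\|_{L^2}+\|f\|_{L^{10}}+\|(H,k)\|_{C^{\sigma,\sigma/2}}\big).
\]
\end{lemma}

The next two results are proved in the Appendix. Given $\tau>0$ and $\ell=\sqrt{\e\tau}$, we write $|\cdot|_{\sigma,Q}$ for the $C^{\sigma,\sigma/2}$ norm on $Q$ in the rescaled variables $(t/\tau,x/\ell)$.

\begin{lemma}\label{lame}
Let $0<\tau\le\e$, with $\ell$ small in terms of $\Omega$. Let $\rho$ be bounded above and below by positive constants, with Lipschitz constant in $(t,x)$ at most $1/\ell$. Suppose that $\rho u_t-\e\cL u=f$ on $[t_0-\tau,t_0]$, with the boundary conditions \eqref{BC}. Put
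\[
\mathcal M=\|u(t_0-\tau)\|_{W^{1,\infty}}+\ell\e^{-1}\|f\|_{L^\infty_{t,x}} .
\]
Then, on every $Q=[t_0-\tau/2,t_0]\times(\Omega\cap B_\ell(x_0))$,
\[
\ell^{-1}\|u-u(t_0-\tau)\|_{L^\infty(Q)}+|\nabla u|_{\sigma,Q}+\ell\e^{-1}|Q|^{-1/10}\|u_t\|_{L^{10}(Q)}\le C\mathcal M .
\]
If $f$ is H\"older continuous on $Q'=[t_0-3\tau/4,t_0]\times\Omega$, then also
\[
\ell\,|(\nabla^2u,\e^{-1}u_t)|_{\sigma,Q}\le C(\mathcal M+\ell\e^{-1}|f|_{\sigma,Q'}).
\]
The constant depends on $\rho$ only through its upper and lower bounds, and not on $\e$ or $\tau$.
\end{lemma}

\begin{proposition}\label{local}
Fix $\e>0$. Let $\rho_0\in C^{1,\sigma}(\bar\Omega)$ be positive, and let $u_0\in W^{1,\infty}$ be tangent. Then \eqref{NS}--\eqref{BC} has a unique strong solution with these data, on an interval whose length depends only on $\e$ and on a bound for $\|\rho_0\|_{C^{1,\sigma}}+\|1/\rho_0\|_\infty+\|u_0\|_{W^{1,\infty}}$. It satisfies $\rho\in L^\infty C^{1,\sigma}\cap C_tC^1$, and $u\in C^{2+\sigma,1+\sigma/2}$ for $t>0$.
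\end{proposition}

\section{A priori Estimates}

We drop the superscript $\e$ and use the enthalpy $h=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$. With $D=\p_t+u\cdot\nabla$ and $c^2=(\gamma-1)h$, the system \eqref{NS} becomes
\[
Dh+c^2\dv u=0,\qquad Du+\nabla h=\e\rho^{-1}\cL u .
\]
Write $\bar U=(\bar h,\bar u)$. The Euler equations give $\p_t^j\bar U\in L^\infty H^{s-j}$ for $j\le2$. In particular, $\nabla\bar U$ is $C^\sigma$ in $(t,x)$.

From now on, $C_0$ denotes constants with the dependence stated in Theorem \ref{thm1}. The constants $C$, and those implicit in $\ls$ and $O(\cdot)$, may also depend on the number $K$ below. We always take $\e$ small in terms of $K$.

\begin{theorem}[A priori Estimates]\label{thm3}
Let $K$ be large and $\e\le\e_0(K)$. Suppose that the solution of Proposition \ref{local} with data $(\bar\rho,\bar u)|_{t=0}$ exists on $[0,T_*]\subset[0,T]$, and that it satisfies there
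\begin{equation}\label{boot}
\|\nabla(h,u)\|_\infty\le K,\qquad \|(h,u)-\bar U\|_\infty\le\tfrac12\inf\bar h .
\end{equation}
Then, on $[0,T_*]$,
\[
\|\nabla(h,u)\|_\infty\le C_0\sqrt K,\qquad\|(h,u)-\bar U\|_\infty\le C_0\sqrt\e,\qquad [\nabla h]_\sigma\le C\e^{-\sigma}.
\]
\end{theorem}

Let $\Lambda=\e^{-\kappa}$. Finitely many fixed powers of $\Lambda$ will occur, all denoted by $\Lambda^*$. We choose $\kappa>0$ so small that $\Lambda^*\le\e^{-1/16}$, and we set
\begin{equation}\label{exps}
\delta_0=\sigma\kappa,\qquad\delta=\sigma\delta_0/2,\qquad\beta=\sigma\delta/2,\qquad z_*=\e^{1/2-\beta},\qquad\zeta=z/\sqrt\e .
\end{equation}
To measure normal derivatives outside the layer, we use the weight $m=\min\{1,(z/z_*)^{j_0}\}$ with $j_0\beta\ge2$, and the norm
\[
\|f\|_*=\|f\|_1+\|m\nabla f\|.
\]
Since $|u\cdot N|\ls z$, we have
\begin{equation}\label{m}
|Dm|\ls m,\qquad \sqrt\e\,|\nabla m|\ls m+\e^2,\qquad z^{-1}m\,e^{-\zeta}\ls\e .
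\end{equation}

\subsection{The Approximate Solution}

Extend $\bar U$ to $\R^3$ and truncate it smoothly at frequency $\Lambda$. Then restore the tangency of the velocity by subtracting $\chi N$ times the harmonic extension of its component along $N$ on $\Gamma$. This gives $U_\Lambda=(h_\Lambda,u_\Lambda)$, with density $\rho_\Lambda$ and sound speed $c_\Lambda$. Put $e=(e_h,e_u)=\bar U-U_\Lambda$. By the trace and Sobolev theorems,
\begin{equation}\label{moll}
\begin{aligned}
|\p_t^j\nabla^iU_\Lambda|&\le C_0\Lambda^{(i+j-1)_+}&&(j\le2),\\
\|\p_t^je\|_{H^{1/2+\sigma+i}}&\le C_0\Lambda^{i+j-2-\sigma}&&(i+j\le2).
\end{aligned}
\end{equation}

Let $v$ solve \eqref{prof} with $U_\Lambda$ in place of $\bar U$, and with the boundary datum
\[
g_\Lambda=\vartheta(\Lambda t)(Bu_\Lambda-\Pi\p_zu_\Lambda)|_\Gamma .
\]
Here $\vartheta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. As in \cite{MR} and \cite[Appendix]{WXY}, this problem reduces to the heat equation along characteristics.

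Fix $(t,y)$, and let $y(t')$ be the trajectory of $u_\Lambda|_\Gamma$ with $y(t)=y$. Along this trajectory put
\[
J(t')=\exp\int_{t'}^t\p_z(u_\Lambda\cdot N),\qquad\Theta(t')=\int_{t'}^t\frac{\mu J^2}{\rho_\Lambda}.
\]
Let $E(t')$ be the solution operator, from time $t'$ to time $t$, of the linear equation $\Pi(\dot w+w\cdot\nabla u_\Lambda)=0$ for vectors tangent to $\Gamma$. The Neumann heat kernel gives
\begin{equation}\label{rep}
v(t,y,\zeta)=-\int_0^t\frac{\exp(-\zeta^2/4\Theta(t'))}{\sqrt{\pi\Theta(t')}}\,\Big(\frac{\mu J}{\rho_\Lambda}E\,g_\Lambda\Big)(t',y(t'))\,dt' .
\end{equation}
The profile $v^0$ is defined by the same formula with $\bar U$ and $g$.

With $\theta=t-t'$, the integrand in \eqref{rep} has the form $\theta^{-1/2}a_1\exp(-a_2\zeta^2/\theta)$. Here $a_1$ and $a_2$ are bounded, $a_2\ge1/C_0$, and $a_1$ vanishes for $\theta$ near $t$. By \eqref{moll}, each derivative of $a_1$ or $a_2$ in $(t,y)$ at fixed $\theta$ costs at most a factor $\Lambda$. Therefore
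\begin{equation}\label{vb}
|\p_t^j\nabla_\Gamma^i(\zeta\p_\zeta)^{i'}\p_\zeta^lv|\le C_0\Lambda^{i+j}e^{-2\zeta}\qquad(j\le2,\ l\le1).
\end{equation}
By the equation for $v$, the same bound holds for $l=2$ and $j\le1$, with one more factor $\Lambda$.

The operators linearized at $U_\Lambda$ are
\begin{align*}
\mathcal P_0(\pi,b)&=\pi_t+u_\Lambda\cdot\nabla\pi+b\cdot\nabla h_\Lambda+c_\Lambda^2\dv b+(\gamma-1)\pi\dv u_\Lambda,\\
\mathcal P(\pi,b)&=b_t+u_\Lambda\cdot\nabla b+b\cdot\nabla u_\Lambda+\nabla\pi-\e\rho_\Lambda^{-1}\cL b .
\end{align*}
We define $b_0=\sqrt\e\chi v(t,y,z/\sqrt\e)$ and
\begin{align*}
\pi&=-\chi\int_0^zN\cdot(u_\Lambda\cdot\nabla b_0+b_0\cdot\nabla u_\Lambda)\,dz',\\
b&=b_0-\chi N\int_0^z(\dv b_0+c_\Lambda^{-2}b_0\cdot\nabla h_\Lambda)\,dz' .
\end{align*}
The approximate solution is $h^a=\bar h+\pi$, $u^a=\bar u+b$, with density $\rho_a$. The field $b$ is tangent, and $(\pi,b)=0$ for $t\le1/\Lambda$. The residuals are
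\begin{align*}
\cR_0&=h^a_t+u^a\cdot\nabla h^a+(\gamma-1)h^a\dv u^a,\\
\cR&=u^a_t+u^a\cdot\nabla u^a+\nabla h^a-\e\rho_a^{-1}\cL(u_\Lambda+b),\\
k&=(Bu^a-\Pi\p_zu^a)|_\Gamma=g-g_\Lambda+\sqrt\e Bv|_{\zeta=0}.
\end{align*}

\begin{lemma}\label{app}
The following estimates hold on $[0,T]$.
\begin{itemize}
\item[(i)] We have $|b|\le C_0\sqrt\e$, $|\pi|+|b-b_0|\le C_0\e\Lambda^*$, and
\[
|\nabla b|\le C_0(e^{-\zeta}+\e^{3/4}),\qquad|\nabla\pi|\le C_0(\sqrt\e\, e^{-\zeta}+\e^{3/4}).
\]
\item[(ii)] The functions $\nabla\pi$, $\dv b$, $b_t$, $\nabla b-N\otimes\p_zb_0$ and $\e\cL(u_\Lambda+b)$ are $O(\sqrt\e\Lambda^*)$, and so are their derivatives by $\p_t$, $Z_j$ and $m\nabla$. Moreover, $|\nabla^2\pi|+|\nabla\dv b|\ls\Lambda^*$ and $|Z(b\cdot N)|\ls z$.
\item[(iii)] We have $\|(\cR_0,\cR)\|_*+\|\p_t(\cR_0,\cR)\|\ls\e^{3/4+\delta_0}$ and $|\cR_0|\ls\e^{1/4}$. Moreover, $|\nabla\cR_0|\ls\e^{\delta_0}e^{-\zeta}+\Psi$ with $\|\Psi\|\ls\e^{5/8}$.
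\item[(iv)] We have $\sup_t|k|_{H^{1+\sigma}}+\int_0^T|k_t|_{L^2}\,dt\ls1$ and $\int_0^T|k|_{H^{1+\sigma}}^2\,dt\ls\e^{2\delta_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal Z$ stand for $\p_t$ or $Z_j$. We use two classes of functions:
\begin{align*}
\phi\in\mathcal B_i:&\quad |\phi|+\Lambda^{-1}|\mathcal Z\phi|\le C_0\sqrt\e\Lambda^ie^{-\zeta};\\
\phi\in\cO:&\quad |\phi|+|\mathcal Z\phi|\le C_0\e\Lambda^*,\quad|\nabla\phi|\le C_0\Lambda^*(\e+\sqrt\e\,e^{-\zeta}).
\end{align*}
Since $b_0\cdot N=0$, the function $\dv b_0$ contains no normal derivative of $b_0$. For the same reason, the integrand defining $\pi$ equals $N\cdot(b_0\cdot\nabla u_\Lambda)-b_0\cdot(u_\Lambda\cdot\nabla N)$. Thus \eqref{vb} gives
\[
\pi,\ Z_j\pi,\ b-b_0\in\cO,\qquad b,\ z\p_zb,\ \nabla\pi\in\mathcal B_0+\cO,\qquad Z_jb,\ \e\cL b\in\mathcal B_1+\cO .
\]
It also gives $\dv b+c_\Lambda^{-2}b_0\cdot\nabla h_\Lambda\in\cO$. Assertions (i) and (ii) follow from these relations, \eqref{vb} and \eqref{m}.

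Next, expand the coefficients of $\mathcal P$ at $z=0$. We have
\[
u_\Lambda\cdot N=z\p_z(u_\Lambda\cdot N)|_\Gamma+O(z^2\Lambda^*),\qquad \e\cL b_0-\mu\sqrt\e\chi\p_\zeta^2v\in\cO .
\]
Hence the equation for $v$ gives $\Pi\mathcal P(0,b_0)\in\cO$. Modulo $\cO$, the normal part of $\mathcal P(0,b_0)$ is cancelled by $\p_z\pi$, and $\mathcal P_0(0,b_0)$ is cancelled by $c_\Lambda^2\dv(b-b_0)$. So $\mathcal P_0(\pi,b)$ and $\mathcal P(\pi,b)$ belong to $\cO$. The same is true of $b\cdot\nabla b$, $b\cdot\nabla\pi$, $\pi\dv b$ and $\e\rho_a^{-1}\cL u_\Lambda$. Since $\bar U$ solves the Euler equations, we obtain, modulo $\cO$,
\begin{align*}
\cR_0&\equiv b\cdot\nabla e_h+e_u\cdot\nabla\pi+(\gamma-1)(e_h\dv b+\pi\dv e_u),\\
\cR&\equiv e_u\cdot\nabla b+b\cdot\nabla e_u+\e(\rho_\Lambda^{-1}-\rho_a^{-1})\cL b .
\end{align*}

Write $(e_u\cdot N)\p_z=(e_u\cdot N/z)\,z\p_z$, and let $e'$ stand for any of $e$, $\nabla e$ and $e_u\cdot N/z$. Up to uniformly Lipschitz factors, each term above is then a sum of terms of the form
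\[
\phi_1e,\qquad\phi_0e',\qquad\phi e',\qquad\phi,\qquad\text{with }\phi_i\in\mathcal B_i,\ \phi\in\cO .
\]
Put $|\!|\!|f|\!|\!|=\sup_z|f(\cdot,z)|_{L^2(\Gamma)}$. We use Lemma \ref{ineq}(a), \eqref{moll} and the identity $e_u\cdot N/z=\int_0^1\p_z(e_u\cdot N)(y,\theta z)\,d\theta$ to get
\[
\Lambda^2|\!|\!|e|\!|\!|+\Lambda|\!|\!|(e',\mathcal Ze)|\!|\!|+|\!|\!|(\nabla e',\p_te')|\!|\!|\ls\Lambda^{-\sigma}=\e^{\delta_0}.
\]
Since $\|fe^{-\zeta}\|\ls\e^{1/4}|\!|\!|f|\!|\!|$, the first bound in (iii) follows; the derivatives $m\nabla$ are handled by \eqref{m}.

We also have $|e'|\ls\e^{\delta_0}$, which gives the bound on $|\cR_0|$. In $\cR_0$, the only layer factors outside $\cO$ are $b_0$ and $c_\Lambda^{-2}b_0\cdot\nabla h_\Lambda$, and their gradients are $O(e^{-\zeta})$. All other terms in $\nabla\cR_0$ are $O(\e^{3/4}\Lambda^*)$ in $L^2$. This completes the proof of (iii).

Finally, $|g-g_\Lambda|_{H^{1+\sigma}}$ is bounded, and it is $O(\Lambda^{-\sigma})$ for $t\ge2/\Lambda$. Also $|k_t|_{L^2}\ls1+\Lambda\mathbf 1_{\{t\le2/\Lambda\}}$. This gives (iv).
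\end{proof}

\subsection{Conormal Energy Estimates}

The remainders $\eta=h-h^a$ and $r=u-u^a$ vanish at $t=0$ and are $O(1)$ in $W^{1,\infty}$. They solve
\begin{equation}\label{rem}
\begin{cases}
D\eta+c^2\dv r=f_0,\\
Dr+\nabla\eta=\e\rho^{-1}\cL(r+e_u)+f,\\
r\cdot n=0,\qquad\Pi\p_zr-Br=k\quad\text{on }\Gamma,
\end{cases}
\end{equation}
where
\begin{align*}
f_0&=-r\cdot\nabla h^a-(\gamma-1)\eta\dv u^a-\cR_0,\\
f&=-r\cdot\nabla u^a+\e(\rho^{-1}-\rho_a^{-1})\cL(u_\Lambda+b)-\cR .
\end{align*}
We shall use repeatedly that $\frac d{dt}\int\rho\phi=\int\rho D\phi$, that $\rho$ and $c$ are Lipschitz in $(t,x)$, and that $\|\cL e_u\|_{H^{1/2+\sigma}}\ls\e^{\delta_0}$.

\begin{lemma}\label{L2}
We have
\[
\sup_t\|(\eta,r,f_0,f)\|^2+\e\int_0^{T_*}\|r\|_{H^1}^2\,dt\ls\e^{3/2+2\delta_0}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{app}, $\|(f_0,f)\|\ls\|(\eta,r)\|+\e^{3/4+\delta_0}$. Test \eqref{rem} with $(\rho c^{-2}\eta,\rho r)$. The terms of first order combine to $\int\rho\dv(\eta r)=O(\|\eta\|\|r\|)$. By \eqref{green} and \eqref{young},
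\[
\frac d{dt}\int\rho(c^{-2}\eta^2+|r|^2)+\frac{\mu\e}2\|r\|_{H^1}^2\ls\|(\eta,r)\|^2+\e^{3/2}\big(\e^{2\delta_0}+|k|_{L^2}^2\big).
\]
Gronwall's lemma and Lemma \ref{app}(iv) finish the proof.
\end{proof}

Put $\psi=D\eta$ and
\[
\cE=\|r\|_*^2+\|\eta\|_{H^1}^2+\|\psi\|^2+\e^{3/2+2\delta_0},\qquad\cJ=z_*^{3-\sigma}\|\nabla r\|^{2\sigma}.
\]
The letter $\cG$ will denote any function with $\|\cG\|^2\ls\cE+\cJ$. Note that $\|\dv r\|^2\ls\cE$, by \eqref{rem} and Lemma \ref{L2}.

\begin{lemma}\label{prod}
We have
\[
\|f_0\|_*^2+\|f\|_*^2\ls\cE,\qquad |Df_0|+|Df|\ls|Dr|+\cG,\qquad \chi|Z(u\cdot N)|\,|\nabla r|=\cG .
\]
\end{lemma}

\begin{proof}
Apply $Z_j$, $m\nabla$ or $D$ to $f_0$ and $f$. The residuals are covered by Lemma \ref{app}(iii). If the derivative falls on $(\eta,r)$, the coefficient is bounded. The products of $(\eta,r)$ with $\nabla^2\bar U$ or $\p_t\nabla\bar U$ are covered by Lemma \ref{ineq}(a).

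By Lemma \ref{app}(ii), every remaining coefficient is bounded, except in the term where the derivative falls on $\p_zb_0$. That term is at most
\[
C\Lambda e^{-\zeta}|r\cdot N|\ls|r\cdot N|/z .
\]
By Hardy's inequality and \eqref{pw}, its $L^2$ norm is $O(\|\dv r\|+\|r\|_1)$. This proves the first two assertions.

For the last one, write $u=\bar u+b+r$. The contributions of $b$ and $r$ are $O(|Zr|+|r|)$, because $|Z(b\cdot N)|\ls z$ and $|\nabla r|\ls1$. The contribution of $\bar u$ on $\{z\ge z_*\}$ is $O(|m\nabla r|)$.

It remains to consider $\bar u$ on $\{z<z_*\}$. Since $Z(\bar u\cdot N)$ vanishes on $\Gamma$, Lemma \ref{ineq}(a) gives $|Z(\bar u\cdot N)(\cdot,z)|_{L^{q_\sigma}}\ls z$. Also $|\nabla r(\cdot,z)|_{L^{2/\sigma}}\ls|\nabla r(\cdot,z)|_{L^2}^\sigma$. Hence
\[
\int_{z<z_*}|Z(\bar u\cdot N)|^2|\nabla r|^2\ls\int_0^{z_*}z^2|\nabla r(\cdot,z)|_{L^2}^{2\sigma}\,dz\ls\cJ .\qedhere
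\]
\end{proof}

\begin{lemma}\label{time}
We have
\[
\e\|r(t)\|_{H^1}^2+\int_0^t\|Dr\|^2\ls\int_0^t\cE+\e^{3/2+2\delta}.
\]
\end{lemma}

\begin{proof}
Write the momentum equation as $\rho r_t-\e\cL r=f_*$, where
\[
f_*=\rho(f-u\cdot\nabla r-\nabla\eta)+\e\cL e_u,\qquad\|f_*\|^2\ls\cE .
\]
Let $\varpi(x)>0$ be a smooth weight, and let $\fa_\varpi$ be the form $\fa$ with $\varpi^2$ inserted in each integral. Testing with $\varpi^2r_t$ gives
\begin{multline}\label{wt}
\int\rho\varpi^2|r_t|^2+\e\frac d{dt}\Big(\frac12\fa_\varpi(r,r)+\mu\int_\Gamma\varpi^2k\cdot r\Big)\\
=\int\varpi^2f_*\cdot r_t+\e\mu\int_\Gamma\varpi^2k_t\cdot r+O\Big(\e\int\varpi|\nabla\varpi||\nabla r||r_t|\Big).
\end{multline}
Take $\varpi=1$ and integrate in time. By Lemma \ref{app}(iv), the terms containing $k$ are at most
\[
C\e\sup\|r\|^{1/2}\|r\|_{H^1}^{1/2}\le\theta\e\sup\|r\|_{H^1}^2+C_\theta\,\e\sup\|r\|^{2/3}.
\]
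By Lemma \ref{L2}, the last term is $O(\e^{3/2+2\delta_0/3})$. Since $\delta\le\delta_0/3$ and $\|u\cdot\nabla r\|^2\ls\cE$, the lemma follows.
\end{proof}

\begin{lemma}\label{conor}
With $\omega=\curl r$, we have
\[
\|r(t)\|_1^2+\|m\omega(t)\|^2\ls\int_0^t(\cE+\cJ+\|Dr\|^2)+\e^{3/2+2\delta_0}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be one of the $Z_j$. Put $\eta'=Z\eta$ and $r'=[Z,r]=Z\cdot\nabla r-r\cdot\nabla Z$. The field $r'$ is tangent.

The field $[Z,u]$ is bounded, and its normal component is $Z(u\cdot N)+O(z)$. So Lemma \ref{prod} gives $[Z,u]\cdot\nabla r=\cG$. Since $\dv r'=Z\dv r+O(|r|)$, we also have
\[
D\eta'+c^2\dv r'=\cG .
\]

For smooth tangent $\varphi$, test the momentum equation with $-\rho[Z,\varphi]$, and use \eqref{green}. Then integrate by parts along $Z$, in $\Omega$ and on $\Gamma$. No new boundary terms arise, since $Z$ is tangent. We obtain
\[
\langle Dr',\rho\varphi\rangle-\int\eta'\dv(\rho\varphi)+\e\fa(r',\varphi)=\int\big(O(|Dr|)+\cG\big)\cdot\varphi+\mathcal T(\varphi),
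\]
where, by Lemma \ref{ineq}(c) for the term $\cL e_u$,
\[
|\mathcal T(\varphi)|\ls\e\|r\|_{H^1}\|\varphi\|_{H^1}+\e(|k|_{H^1}+\e^{\delta_0})\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}.
\]
By density we may take $\varphi=r'$. Add the equation for $\eta'$ tested with $\rho c^{-2}\eta'$. The terms $\int\rho\eta'\dv r'$ cancel. The bound for $\|r\|_1$ now follows from \eqref{young}, Lemma \ref{L2} and Lemma \ref{app}(iv).

Next, test the momentum equation with $\curl(m^2\omega)$, noting that $m^2\omega\in H^1_0$. The term $\nabla\eta$ drops out. Up to an error $O(\cE)$, the terms $Dr$ and $f$ contribute $\frac12\frac d{dt}\|m\omega\|^2$. For the viscous term we use the identities
\begin{gather*}
\curl\omega\cdot\curl(m^2\omega)=|\curl(m\omega)|^2-|\nabla m\times\omega|^2,\\
\|\nabla(m\omega)\|^2=\|\curl(m\omega)\|^2+\|\nabla m\cdot\omega\|^2,\\
\int\rho^{-1}\nabla\dv r\cdot\curl(m^2\omega)=-\int\dv r\,\nabla\rho^{-1}\cdot\curl(m^2\omega).
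\end{gather*}
By \eqref{m}, $\e\||\nabla m|\omega\|^2\ls\cE$. The term $\rho^{-1}\cL e_u$ is handled by Lemma \ref{ineq}(c) and \eqref{young}. Hence $\frac d{dt}\|m\omega\|^2\ls\cE$.
\end{proof}

\subsection{Estimates for $\dv u$ and $\nabla\rho$}

We derive a damped wave equation for $\eta$. The function $\nabla r$ is too large in the layer to be treated as a source. Its main contribution comes from the curvature of $\Gamma$, and we remove it by a change of unknown. Put
\[
\cN=-\chi\,\nabla^2z(u,r)\,N,\qquad G=f-\cN,\qquad X=\nabla\eta-G,\qquad d=\frac{\nu}{\rho c^2}.
\]
By Lemmas \ref{L2} and \ref{prod}, $\|G\|\ls\e^{3/4+\delta_0}$ and $\|G\|_1^2\ls\cE$.

\begin{lemma}\label{wave}
We have $DX=\nabla\psi+f_2$ and, for every $\varphi\in H^1(\Omega)$,
\begin{equation}\label{ac}
\langle D\psi,c^{-2}\varphi\rangle+\int(X+\e d\nabla\psi)\cdot\nabla\varphi=\int f_1\varphi+\e\int(H+H')\cdot\nabla\varphi+\e\int_\Gamma k_1\varphi .
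\end{equation}
The source terms satisfy
\begin{gather*}
|f_1|+|f_2|\ls|Dr|+\cG,\qquad\|H'\|_{H^{1/2+\sigma}}\ls\e^{\delta_0},\qquad|k_1|_{L^{q_\sigma}}\ls|k|_{H^{1+\sigma}},\\
|H|\ls|\nabla r|+\e^{\delta_0}e^{-\zeta}+\Psi,\qquad\|\Psi\|\ls\e^{-1/16}\cE^{1/2}+\e^{5/8}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $Du=Dr+O(1)$, we have $|D\cN|\ls|Dr|+|r|$. Also $D\nabla\eta=\nabla\psi+O(|\nabla\eta|)$. Together with Lemma \ref{prod}, this gives the equation for $X$.

We have $D\dv r=\dv Dr-\p_iu_j\p_jr_i$. Expand the last term in an orthonormal frame $(\tau_1,\tau_2,N)$. By \eqref{pw}, every contribution is $O(|Zr|+|\dv r|)$, except
\[
\sum_a(\p_{\tau_a}u\cdot N)(\p_zr\cdot\tau_a)=\sum_a\p_{\tau_a}(u\cdot N)\,\p_zr\cdot\tau_a-\nabla^2z(u,\p_zr).
\]
The first sum on the right is $\cG$, by Lemma \ref{prod}. The last term, multiplied by $\chi$, equals $\dv\cN+O(|r|)$. Therefore
\[
D\dv r=\dv(Dr-\cN)+\cG .
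\]
Differentiating $r\cdot N=0$ along the flow on $\Gamma$ shows that $Dr-\cN$ is tangent.

Now insert $\dv r=c^{-2}(f_0-\psi)$ and $Dr-\cN=-X+\e\rho^{-1}\cL(r+e_u)$. By Lemma \ref{prod},
\[
\langle D\psi,c^{-2}\varphi\rangle+\int\big(X-\e\rho^{-1}\cL(r+e_u)\big)\cdot\nabla\varphi=\int f_1\varphi .
\]
We set $H'=\rho^{-1}\cL e_u$ and treat the two parts of $\cL r$ separately.

First,
\[
\nu\rho^{-1}\nabla\dv r=-d\nabla\psi+O(|\psi|+|f_0|+|\nabla f_0|).
\]
By Lemma \ref{app}(ii),
\[
|\nabla f_0|\ls|\nabla r|+|\nabla\eta|+(|r|+|\eta|)(|\nabla^2\bar U|+\Lambda^*)+|\nabla\cR_0|.
\]
By Lemmas \ref{ineq}(a) and \ref{app}(iii), these errors satisfy the bound stated for $H$.

Second,
\[
\rho^{-1}\curl\omega=\curl(\rho^{-1}\omega)+O(|\nabla r|).
\]
The integral $\int\curl(\rho^{-1}\omega)\cdot\nabla\varphi$ depends only on the boundary values of $\rho^{-1}\omega\times N$. By \eqref{curlN}, these equal $\rho^{-1}(k+(B+\nabla N)r)$. The part containing $r$ is the boundary value of $W\times N$ for a field $W$ with $|\nabla W|\ls|\nabla r|+|r|$, so it contributes to $H$. In the part containing $k$ we integrate by parts on $\Gamma$. This gives $k_1$, which is a constant multiple of $\dv_\Gamma(\rho^{-1}k)$.
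\end{proof}

\begin{proposition}\label{energy}
On $[0,T_*]$ we have
\begin{gather}
\cE+\e\|r\|_{H^1}^2+\e\int_0^{T_*}\|\nabla\psi\|^2\,dt\ls\e^{3/2+2\delta},\qquad\cJ\ls\e^{3/2},\label{en}\\
\|(\eta,r)\|_\infty\ls\e^{1/2+\delta/2}.\label{sup}
\end{gather}
In particular, $\|(h,u)-\bar U\|_\infty\le C_0\sqrt\e$.
\end{proposition}

\begin{proof}
Take $\varphi=\psi$ in \eqref{ac}, and test the equation for $X$ with $X$. The terms $\int X\cdot\nabla\psi$ cancel. By Lemma \ref{ineq}(c) and \eqref{young},
\begin{multline*}
\frac d{dt}\int(c^{-2}\psi^2+|X|^2)+C^{-1}\e\|\nabla\psi\|^2\\
\ls\cE+\cJ+\|Dr\|^2+\e\|\nabla r\|^2+\e^{3/2}|k|_{H^{1+\sigma}}^2 .
\end{multline*}
At $t=0$ we have $\psi=0$ and $X=-G$. By \eqref{pw} and Lemma \ref{L2},
\[
\cE\ls\|r\|_1^2+\|m\omega\|^2+\|X\|^2+\|\psi\|^2+\e^{3/2+2\delta_0}.
\]
Lemma \ref{L2} and \eqref{exps} also give
\[
\int_0^{T_*}\cJ\,dt\ls\e^{3/2+2\sigma\delta_0-3\beta}\le\e^{3/2+2\delta}.
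\]
Combining these bounds with Lemmas \ref{time} and \ref{conor}, we find $\cE(t)\ls\int_0^t\cE+\e^{3/2+2\delta}$. Gronwall's lemma yields the first bound in \eqref{en}. It then follows that $\cJ\ls\e^{3/2+2\sigma\delta-3\beta}\le\e^{3/2}$.

Let $a=\|r\|_\infty$. Since $r$ is Lipschitz, $|r|\ge a/2$ on the intersection of $\Omega$ with a ball of radius $a/C$. Lemma \ref{ineq}(b) gives $a^{5/2}\ls a^{1-\theta}\e^{3/4+\delta}$. The choice $\theta=\delta/4$ yields \eqref{sup} for $r$. The same argument applies to $\eta$.

The last assertion follows from \eqref{sup} and Lemma \ref{app}(i), since $\e$ is small in terms of $K$.
\end{proof}

\subsection{$L^\infty$-Estimates for the Sound Waves}

Take a partition of unity subordinate to interior charts and to boundary charts with coordinates $(y,z)$. Let $\chi_1$ be one of its members. Extend $\chi_1\eta$ and $\chi_1\psi$ evenly in $z$, and then by zero, to functions $\hat\eta$ and $\hat\psi$ on $\R^3$. In an interior chart no reflection is needed. Let $P_M$ and $P_{\le M}$ be the smooth dyadic frequency projections on $\R^3$.

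\begin{lemma}\label{LP}
Let $M_*$ be a dyadic number comparable to $\e^{-1-\sigma/2}$. Then, on $[0,T_*]$,
\[
\|P_{\le M_*}(\nabla\hat\eta,\hat\psi)\|_{L^\infty(\R^3)}\ls\e^\beta .
\]
\end{lemma}

\begin{proof}
By \eqref{en} and Bernstein's inequality, the frequencies $M\le\e^{-(1+\delta)/2}$ contribute $O(\e^{\delta/4})$. Fix a larger dyadic $M\le M_*$, and put
\[
R=\max\{(\e M^2)^{-1},\e\}.
\]
Then
\[
\e\le R\le\e^\delta,\qquad M^{-1}\le\sqrt{\e R}\le R .
\]
Fix a point $x_0$, which by symmetry we may take with $z\ge0$. For a constant $L\ge1$ to be chosen, put
\[
\varpi=\big(1+|x-x_0|^2/(LR)^2\big)^{-2},\qquad\|\phi\|_\varpi=\|\varpi\phi\|_{L^2}.
\]
This weight varies slowly at the scale $1/M$. Convolution with Schwartz kernels therefore gives, uniformly in $L$,
\begin{equation}\label{bern}
\begin{gathered}
\|P_M\phi\|_\varpi\ls\|\phi\|_\varpi,\qquad M\|P_M\phi\|_\varpi\ls\|\nabla P_M\phi\|_\varpi,\\
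|P_M\phi(x_0)|\ls M^{3/2}\|P_M\phi\|_\varpi .
\end{gathered}
\end{equation}

\emph{Step 1. Local bounds in $\Omega$.} In this step the constants may depend on $L$. The gradient $\nabla r$ is bounded on $\{z<z_*\}$, and $m=1$ elsewhere. So \eqref{en} gives
\[
\|\nabla r\|_\varpi^2\ls R^2z_*+\e^{3/2}\ls\e^{1/2}R .
\]
Integrate \eqref{wt} over a time interval $I$ of length at most $R$. We use $|\nabla\varpi|\ls\varpi/R$, $|r|\le\sqrt\e$, $|\varpi^2|_{L^2(\Gamma)}\ls R$ and Lemma \ref{app}(iv). The result is
\begin{equation}\label{locDr}
\int_I\|Dr\|_\varpi^2\,dt\ls\e^{3/2}R .
\end{equation}
Lemma \ref{wave} bounds $H$. Lemma \ref{ineq}(b) with $\theta=1/8$, summed over dyadic balls, bounds $G$ and $\eta$. We get
\begin{equation}\label{locHG}
\begin{aligned}
\|H\|_\varpi^2&\ls\e^{1/2}R+\e^{5/4}\ls\e^{1/2}R^{3/4},\\
\|(G,\eta)\|_\varpi^2&\ls\e^{3/2}R^{7/4}.
\end{aligned}
\end{equation}

\emph{Step 2. The equations at frequency $M$.} Let $\mathsf g$ be the metric in the chart and $\mathsf j$ its volume density. Put $\mathsf A=c^2\mathsf g^{-1}$. Regard $X$ and $G$ as covectors, and set
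\[
\hat X=\chi_1X=\nabla\hat\eta-\hat G,\qquad\hat G=\chi_1G+\eta\nabla\chi_1 .
\]
Extend the $z$-components of vectors and covectors oddly, and everything else evenly. The field $u$ remains Lipschitz, because $u\cdot N=0$ on $\Gamma$. The matrix $\mathsf A$ is block diagonal, so its even extension respects these parities. Outside the chart, extend the coefficients so as to preserve their Lipschitz bounds and positivity.

Use \eqref{ac} with the test function $c^2\chi_1\mathsf j^{-1}\big(\varphi(y,z)+\varphi(y,-z)\big)$, and apply $P_M$. Write $\eta_M=P_M\hat\eta$, and similarly for the other unknowns. We claim that
\begin{equation}\label{sysM}
\begin{gathered}
D\eta_M=\psi_M+M^{-1}\cS,\qquad DX_M=\nabla\psi_M+\cS,\\
D\psi_M-\dv(\mathsf AX_M+\e d\mathsf A\nabla\psi_M)=\cS+\e\dv\cH .
\end{gathered}
\end{equation}
Here $\cS$ denotes various functions, and for every interval $I$ of length at most $R$,
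\begin{equation}\label{SH}
\int_I\|\cS\|_\varpi^2\,dt\ls\e^{3/2}R,\qquad\|\cH\|_\varpi^2\ls\e^{1/2}R^{1/2+2\sigma}.
\end{equation}

The functions $f_1$ and $f_2$ are of type $\cS$, by \eqref{en} and \eqref{locDr}. Derivatives falling on $c^2\chi_1/\mathsf j$ or on $\chi_1$ produce terms of size
\[
|X|+|\psi|+\e|\nabla\psi|+\e|H|+\e|H'|,
\]
which are of type $\cS$ by \eqref{en} and $R\ge\e$. They also produce a flux of size $\e|\psi|$, which we include in $\e H$, and the source $\eta D\chi_1$ in the first equation, which is $O(\e^{3/4})$ in $H^1$.

The commutators are of type $\cS$ as well. This follows from \eqref{en} and the standard bounds, for Lipschitz $u$ and $a$,
\begin{gather*}
\|[P_M,u\cdot\nabla]\phi\|+\|\nabla[P_M,a]\phi\|\ls\|\phi\|,\\
\|[P_M,u\cdot\nabla]\phi\|\ls M^{-1}\|\nabla\phi\|.
\end{gather*}

The flux $H$ is of type $\cH$, by \eqref{locHG} and $2\sigma\le1/4$. It remains to treat $k_1$ and $H'$. If $k'$ is bounded in $L^{q_\sigma}(\R^2)$, then
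\begin{equation}\label{delta}
\|P_M(k'\delta_{z=0})\|_\varpi\ls M^{1/2}|\varpi k'|_{L^2(\R^2)}\ls M^{1/2}R^\sigma .
\end{equation}
Thus $P_M(k'\delta_{z=0})$ is the divergence of a field whose weighted norm is $O(M^{-1/2}R^\sigma)$. Such a field is of type $\cH$, since $M^{-1}\le\sqrt{\e R}$. This covers $k_1$.

The flux coming from $H'$ has, on each side of $\{z=0\}$, the form $\mathbf 1_{\pm z>0}\Psi$ with $\Psi$ bounded in $H^{1/2+\sigma}(\R^3)$. The part $\Psi-P_{\le M}\Psi$ is $O(M^{-1/2-\sigma})$ in $L^2$. The gradient of $\mathbf 1_{\pm z>0}P_{\le M}\Psi$ is the sum of a function of $L^2$ norm $O(M^{1/2-\sigma})$ and a measure of the kind treated in \eqref{delta}. By \eqref{bern} and $M^{-1}\le R$, we get $\|P_M(\mathbf 1_{\pm z>0}\Psi)\|_\varpi\ls M^{-1/2}R^\sigma$. This proves the claim.

\emph{Step 3. Damping.} Put
\[
E_M=\int\varpi^2(\mathsf AX_M\cdot X_M+\psi_M^2),\qquad I_M=\int\varpi^2\psi_M\eta_M .
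\]
Until further notice all norms are $\|\cdot\|_\varpi$, and the constants are independent of $L$. We have $|\nabla\varpi|+|D\varpi|\ls\varpi/(LR)$. Testing \eqref{sysM} with $\varpi^2\mathsf AX_M$ and $\varpi^2\psi_M$ gives
\[
E_M'+C^{-1}\e\|\nabla\psi_M\|^2\ls\Big(1+\frac1{LR}\Big)E_M+\|\cS\|E_M^{1/2}+\e\|\cH\|^2 .
\]
By \eqref{bern} and $\nabla\eta_M=X_M+G_M$, we have $\|\eta_M\|\ls R(\|X_M\|+\|G_M\|)$. So, for large $L$, testing the last equation of \eqref{sysM} with $\varpi^2\eta_M$ gives
\[
I_M'+C^{-1}\|X_M\|^2\ls\|\psi_M\|^2+\e^2\|\nabla\psi_M\|^2+\|G_M\|^2+\e^2\|\cH\|^2+R^2\|\cS\|^2 .
\]
We also have
\begin{gather*}
R^{-1}|I_M|\ls E_M+\|G_M\|^2,\\
R^{-1}\big(\|\psi_M\|^2+\e^2\|\nabla\psi_M\|^2\big)\ls\e\|\nabla\psi_M\|^2 .
\end{gather*}

Set $\tilde E=E_M+\theta R^{-1}I_M$. Choose $\theta$ small, then $L$ large, and finally $\e$ small, so that $R\le\e^\delta$ is small. Then
\[
\tilde E'+(CR)^{-1}\tilde E\ls R\|\cS\|^2+\e\|\cH\|^2+R^{-1}\|G_M\|^2 .
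\]
Initially $\psi_M=\eta_M=0$ and $X_M=-G_M$. We integrate this inequality, cutting the time axis into intervals of length $R$. By \eqref{locHG} and \eqref{SH},
\[
E_M+\|G_M\|^2\ls(\e R)^{3/2}R^{2\sigma}.
\]
Since $x_0$ was arbitrary, \eqref{bern} yields
\[
\|(\nabla\eta_M,\psi_M)\|_{L^\infty}\ls\max\{1,\e M\}^{3/2}R^\sigma .
\]
The sum over $\e^{-(1+\delta)/2}<M\le M_*$ is $O(\e^{\sigma\delta}+\e^{\sigma/4})$. The lemma follows.
\end{proof}

\subsection{Uniform Estimate for $\nabla\rho$}

We next treat the scales below $\e$. Put $t_\e=\e^{1+\sigma/2}$.

\begin{lemma}\label{small}
On $[0,T_*]$ we have
\[
[\nabla h]_\sigma\ls\e^{-\sigma},\qquad\|\nabla\eta\|_\infty\ls\e^\beta,\qquad\|u(t)-u(t')\|_\infty\ls|t-t'|^{1/2}.
\]
For $t\le t_\e$ we have $\|\nabla u\|_\infty\le C_0$. For $t\ge t_\e$ we have
\[
\|\dv(u-\bar u)\|_\infty\ls\e^\beta,\qquad[\dv(u-\bar u)]_\sigma\ls\e^{-2\sigma}.
\]
\end{lemma}

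\begin{proof}
Apply Lemma \ref{lame} with the source $-\rho u\cdot\nabla u-\nabla p$, which is $O(1)$. It gives $\|u(t)-u(t-\tau)\|_\infty\ls\sqrt{\e\tau}$ for $\tau\le\e$, and hence the stated continuity in time. With $\tau=t\le t_\e$, it gives
\[
\|\nabla u(t)\|_\infty\le C_0+C\e^{\sigma/4}.
\]
With $\tau=\min\{t_0,\e\}$ and $\ell=\sqrt{\e\tau}$, it gives
\begin{equation}\label{ul}
|\nabla u|_{\sigma,Q}\ls1,\qquad|Q|^{-1/10}\|Du\|_{L^{10}(Q)}\ls\e/\ell .
\end{equation}

Let $F=p-\e\nu\dv u$ be the effective viscous flux, so that $\rho Du=-\nabla F-\e\mu\curl\curl u$. Take the divergence and the normal trace of this identity. In the weak sense we obtain
\begin{align*}
\rho DF-\e\nu\Delta F&=-\gamma\rho p\dv u+\e\nu(\nabla\rho\cdot Du+\rho\,\p_iu_j\p_ju_i)&&\text{in }\Omega,\\
\p_nF&=\rho\,(u\cdot\nabla n)\cdot u-\e\mu\,n\cdot\curl\curl u&&\text{on }\Gamma .
\end{align*}
By \eqref{curlN} and \eqref{BC}, $n\cdot\curl\curl u=\pm\dv_\Gamma((B+\nabla N)u)$. So \eqref{ul} shows that the Neumann datum is $O(1)$ in the rescaled H\"older norm.

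The oscillation of $F$ on $Q$ is $O(\e)$. In the variables $(t/\tau,x/\ell)$, the drift is bounded, because $\tau\le\ell$. We apply Lemma \ref{schauder} to $F$ minus a constant and use \eqref{ul}. This gives, at time $t_0$,
\begin{equation}\label{Fh}
[\nabla F]_\sigma+[\nabla u]_\sigma\ls\e\ell^{-1-\sigma}=\e^{-\sigma}\max\{1,\e/t_0\}^{(1+\sigma)/2}.
\end{equation}

The mass equation reads $\e\nu D\log\rho+p=F$. Thus $\Xi=\nabla\log\rho$ satisfies
\[
D\Xi+\frac{\gamma p}{\e\nu}\,\Xi=\frac{\nabla F}{\e\nu}-(\nabla u)^T\Xi,\qquad((\nabla u)^T\Xi)_i=\p_iu_j\,\Xi_j .
\]
Subtract this equation along two particle paths. Their distance changes by at most a factor $e^{C|t-t'|}$, which is absorbed by the damping of order $1/\e$. Since $\Xi$ is bounded,
\[
[\Xi(t)]_\sigma\ls[\Xi(0)]_\sigma+\e^{-1}\int_0^te^{-(t-t')/(C\e)}\big(1+[\nabla F]_\sigma+[\nabla u]_\sigma\big)\,dt' .
\]
By \eqref{Fh}, the right side is $O(\e^{-\sigma})$. This proves $[\nabla h]_\sigma\ls\e^{-\sigma}$. By Lemma \ref{app}(ii), also $[\nabla\eta]_\sigma\ls\e^{-\sigma}$.

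Let $\ell_*=\e^{1+\sigma/4}$. We have $\|\hat\eta-P_{\le M_*}\hat\eta\|_{L^\infty}\ls1/M_*$. By Lemma \ref{LP}, the difference quotients of $\hat\eta$ with step $\ell_*$ are therefore $O(\e^\beta+(\ell_*M_*)^{-1})$. Within $\{z\ge0\}$, they differ from the corresponding derivatives by $O((\ell_*/\e)^\sigma)$. Since $\beta\le\sigma^2/4$, we conclude that $\|\nabla\eta\|_\infty\ls\e^\beta$.

Finally, let $t\ge t_\e$, so that $\ell\ge\ell_*$. By \eqref{ul}, $[\dv r]_\sigma\ls\ell_*^{-\sigma}$. We have $\hat\psi=\chi_1(f_0-c^2\dv r)$ on $\{z>0\}$, and $\|f_0\|_\infty\ls\e^{1/4}$. Hence
\[
\|\hat\psi-P_{\le M_*}\hat\psi\|_{L^\infty}\ls\e^{1/4}+(\ell_*M_*)^{-\sigma}\ls\e^\beta .
\]
Lemma \ref{LP} now gives $\|\dv r\|_\infty\ls\e^\beta$. Adding $\dv b$, which is controlled by Lemma \ref{app}(ii), completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By Proposition \ref{energy} and Lemma \ref{small}, it only remains to bound $\|\nabla u(t_0)\|_\infty$ for $t_0\ge t_\e$. Put $w=u-\bar u$, and let $\mathbb P$ be the Helmholtz projection. We have $(I-\mathbb P)w=\nabla\Delta_{\rm Neu}^{-1}\dv w$. The Schauder estimate with exponent $\sigma\beta/4$, Lemma \ref{small} and interpolation give
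\begin{equation}\label{Q}
\|\nabla(I-\mathbb P)w(t_0)\|_\infty\ls\e^{\beta/2}.
\end{equation}
We shall prove that
\begin{equation}\label{P}
\|\nabla\mathbb Pw(t_0)\|_\infty\le C_0\sqrt K .
\end{equation}
Here the dependence on $K$ has to be tracked.

Put $\tau=\min\{t_0,1/K\}$, $t_1=t_0-\tau$ and $\ell=\sqrt{\e\tau}$. Either $t_1=0$ and $w(t_1)=0$, or $\sqrt\e=\sqrt K\ell$. In both cases Proposition \ref{energy} gives
\begin{equation}\label{w1}
\|w(t_1)\|_\infty\le C_0\sqrt K\,\ell .
\end{equation}

On $[t_1,t_0]$, let $\phi\in H^1L^2\cap L^2H^2$ solve the linear Neumann problem
\begin{gather*}
D\phi-\e\mu\rho^{-1}\Delta\phi=\bar h-h+\tfrac12|w|^2+\e\rho^{-1}(\nu\dv u-\mu\dv w),\\
\p_n\phi|_\Gamma=0,\qquad\phi(t_1)=0 .
\end{gather*}
Set $\alpha=w-\nabla\phi$. This field is tangent, and $\mathbb P\alpha=\mathbb Pw$.

We have $Dw+w\cdot\nabla\bar u+\nabla(h-\bar h)=\e\rho^{-1}\cL u$ and $D\nabla\phi=\nabla D\phi-(\nabla u)^T\nabla\phi$. With $\bar\omega=\curl\bar u$, these identities give
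\[
D\alpha+(\nabla u)^T\alpha-\e\mu\nabla(\rho^{-1}\dv\alpha)+\e\mu\rho^{-1}\curl(\curl\alpha+\bar\omega)=f_3,
\]
where
\[
f_3=w\times\bar\omega-\e\nu\dv u\,\nabla\rho^{-1},\qquad|f_3|\le C_0\sqrt\e .
\]
Now $\curl\alpha+\bar\omega=\curl u$, and its tangential trace is given by \eqref{curlN} and \eqref{BC}. So there are fixed smooth matrices $B_1,B_2$ such that, for tangent $\varphi$,
\begin{multline}\label{alpha}
\langle D\alpha,\rho\varphi\rangle+\e\mu\int(\nabla\alpha:\nabla\varphi+\bar\omega\cdot\curl\varphi)+\e\int_\Gamma(B_1u+B_2\alpha)\cdot\varphi\\
=\int\rho\big(f_3-(\nabla u)^T\alpha+\e\mu\dv\alpha\,\nabla\rho^{-1}\big)\cdot\varphi .
\end{multline}

Let $x(t)$ be any particle path of $u$, and put $\varpi=(1+|x-x(t)|^2/\ell^2)^{-2}$. Then $|D\varpi|\le C_0K\varpi$ and $|\nabla\varpi|\le C_0\varpi/\ell$. Take $\varphi=\varpi^2\alpha$ in \eqref{alpha}, and use
\[
\int_\Gamma\varpi^2|\alpha|^j\le C_0\int\varpi^2\big(|\nabla|\alpha|^j|+\ell^{-1}|\alpha|^j\big),\qquad j=1,2 .
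\]
Since $K\le1/\tau=\e/\ell^2$, we obtain
\[
\frac d{dt}\int\rho\varpi^2|\alpha|^2\le\frac{C_0}\tau\int\rho\varpi^2|\alpha|^2+C_0\e\ell^3 .
\]
With \eqref{w1}, this gives
\begin{equation}\label{al2}
\sup_{[t_1,t_0]}\ell^{-3}\int\varpi^2|\alpha|^2\le C_0K\ell^2 .
\end{equation}

We now apply Lemma \ref{schauder} to $\alpha/\ell$, in coordinates which are centered at $x(t)$ and rescaled by $(\tau,\ell)$. A path ending at distance at least $C_0\ell$ from $\Gamma$ stays at distance at least $2\ell$ from it, and there we use the interior estimate. For the remaining points we use a path lying on $\Gamma$, the coordinates $(y-y(t),z)$, and the components of $\alpha$ in an orthonormal frame $(\tau_1,\tau_2,N)$. The normal component vanishes on $\Gamma$, and the other two satisfy conormal conditions.

All the hypotheses of Lemma \ref{schauder} hold with constants independent of $K$, for the following reasons.
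\begin{itemize}
\item After rescaling, the relative drift, the lower order coefficients and the Lipschitz constant of $\rho$ are at most $C_0(1+K\tau+K\ell)\le C_0$.
\item The rescaled source is at most $C_0\tau\sqrt\e/\ell\le C_0$.
\item The flux $\bar\omega$ has H\"older norm at most $C_0$.
\item The boundary datum $B_1u$ has H\"older norm at most $C_0$. Indeed, $\bar u$ is Lipschitz. Moreover $|w|\le C_0\sqrt\e$, while Lemma \ref{small} gives $|w(t,x)-w(t',x')|\ls|x-x'|+|t-t'|^{1/2}$. So the parabolic $C^\sigma$ seminorm of $w$ is $O(\e^{(1-\sigma)/2})$.
\end{itemize}
By \eqref{al2}, we conclude that at time $t_0$
\[
\|\alpha\|_\infty+\ell\|\nabla\alpha\|_\infty+\ell^{1+\sigma}[\nabla\alpha]_\sigma\le C_0\sqrt K\,\ell .
\]
Therefore $\|\alpha\|_{C^\sigma}\le C_0\sqrt K\ell^{1-\sigma}$ and $\|\alpha\|_{C^{1,\sigma}}\le C_0\sqrt K\ell^{-\sigma}$. The projection $\mathbb P$ is bounded on both of these spaces. Interpolating between them,
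\[
\|\nabla\mathbb P\alpha\|_\infty\le C_0\|\alpha\|_{C^\sigma}^\sigma\|\alpha\|_{C^{1,\sigma}}^{1-\sigma}\le C_0\sqrt K .
\]
This is \eqref{P}. Together with \eqref{Q}, it proves Theorem \ref{thm3}. \qed

\section{Proof of Theorem \ref{thm1}: Uniform Regularity}

The initial data belong to $H^s\subset C^{1,\sigma}$, so Proposition \ref{local} provides a local solution. By Lemma \ref{lame},
\[
\limsup_{t\to0}\|\nabla u(t)\|_\infty\le C_0 .
\]
Choose $K$ so large that $K>2C_0\sqrt K$, and then take $\e\le\e_0(K)$. The bounds \eqref{boot} hold for small $t$.

Let $T_*$ be the supremum of the times in $(0,T]$ up to which the solution exists and satisfies \eqref{boot}. By Theorem \ref{thm3}, the quantities $\|\rho\|_{C^{1,\sigma}}$, $\|1/\rho\|_\infty$ and $\|u\|_{W^{1,\infty}}$ are bounded on $[0,T_*)$. So Proposition \ref{local} continues the solution beyond $T_*$.

Theorem \ref{thm3} also improves both inequalities in \eqref{boot} by at least a factor $2$. The norms in \eqref{boot} are continuous for $t>0$. Hence $T_*=T$, and \eqref{main} holds. Uniqueness is part of Proposition \ref{local}. \qed

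\section{Proof of Theorem \ref{thm2}: Inviscid Limit}

The number $K$ is now fixed, so all estimates of Section 3 hold on $[0,T]$ with constants $C_0$.

We first compare the two versions of \eqref{rep}. By \eqref{moll}, the trajectories of $u_\Lambda$ and $\bar u$ differ by $O(\Lambda^{-1})$, and $|\nabla e|\ls\Lambda^{-\sigma}$. Since $\nabla\bar U$ is $C^\sigma$, the quantities $J$, $E$, $\Theta/(t-t')$ and the densities differ by $O(\Lambda^{-\sigma})$. The same holds for the boundary data when $t'\ge2/\Lambda$. The times $t'\le2/\Lambda$ contribute $O(\Lambda^{-1/2}e^{-\zeta})$. Thus
\[
|v-v^0|\le C_0\e^{\delta_0}e^{-\zeta}.
\]
Now write
\begin{align*}
u^\e-\bar u-\sqrt\e\chi v^0&=r+(b-b_0)+\sqrt\e\chi(v-v^0),\\
h-\bar h&=\eta+\pi .
\end{align*}
By Lemma \ref{app}(i) and Proposition \ref{energy}, both right sides are $O(\e^{3/4+\beta})$ in $L^2$ and $O(\e^{1/2+\beta})$ in $L^\infty$. Interpolation gives \eqref{r1}.

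The same two results give $\|\nabla(b+r)\|\le C_0\e^{1/4}$ and $\|\pi+\eta\|_{H^1}\le C_0\e^{3/4}$. Interpolating the first bound with \eqref{main}, and using Lemma \ref{small} for $\|\nabla\eta\|_\infty$, we obtain \eqref{r2}.

Finally, the change of variable $z=\sqrt\e\zeta$ shows that, uniformly in $t$,
\[
\e^{-1/(2q)}\|\chi v^0(t,y,z/\sqrt\e)\|_{L^q(\Omega)}\longrightarrow\|v^0(t)\|_{L^q(\Gamma\times\R_+)} .
\]
So \eqref{r3} follows from \eqref{r1}. Since $g$ is continuous, \eqref{rep} gives $\p_\zeta v^0(t,y,0^+)=g(t,y)$ for $t>0$. Hence $v^0\equiv0$ if and only if $g\equiv0$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lame}]
Put $u_1=u(t_0-\tau)$ and $\varpi=e^{-|x-x_0|/\ell}$. Test the equation with the tangent field $\varpi^2(u-u_1)$. The form $\fa$ contains only first derivatives of $u_1$, so no boundary condition other than tangency is needed for $u_1$. Using the weighted trace inequality from Section 3.6, we get
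\[
\frac d{dt}\int\rho\varpi^2|u-u_1|^2\le\frac C\tau\int\rho\varpi^2|u-u_1|^2+C\e\ell^3\mathcal M^2 .
\]
Hence the mean square of $u-u_1$ on $\Omega\cap B_{2\ell}(x_0)$ is at most $C\ell^2\mathcal M^2$.

If $z(x_0)\le2\ell$, put $\tilde u=\Pi(x)u_1(x_0)$. Otherwise put $\tilde u=u_1(x_0)$. On this ball, $\tilde u$ is smooth and tangent, its derivatives are $O(\mathcal M)$, and $|\tilde u-u_1|\le C\ell\mathcal M$.

In the variables $(t/\tau,x/\ell)$, the function $(u-\tilde u)/\ell$ solves a uniformly parabolic Lam\'e system with Lipschitz coefficients. Its $L^2$ norm, its source and its smooth boundary data are all $O(\mathcal M)$. The principal boundary operators are $(\p_zu_{\rm tan},u\cdot N)$. They satisfy the complementing condition, as one sees by even and odd reflection.

Solonnikov's local estimates \cite{So} now apply on a smaller cylinder. They bound the $W^{2,1}_{10}$ norm of the solution by its $L^2$ norm, the $L^{10}$ norm of the source and the norm of the boundary data. They bound its $C^{2+\sigma,1+\sigma/2}$ norm in the same way when the source is H\"older continuous. Since $W^{2,1}_{10}\subset C^{1+\sigma,(1+\sigma)/2}$, both assertions follow by scaling back.
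\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
In this proof the constants may depend on $\e$. Let $\langle\cdot\rangle_t$ be the parabolic $C^\sigma$ seminorm on $[t/2,t]\times\Omega$. Let $\mathcal K$ be the set of tangent fields $\tilde u$ such that, for $0<t\le T_1$,
\[
\|\tilde u(t)\|_{W^{1,\infty}}+t^{\sigma/2}\langle\nabla\tilde u\rangle_t+t^{1/2}\|(\nabla^2\tilde u,\tilde u_t)(t)\|_\infty+t^{(1+\sigma)/2}\langle\nabla^2\tilde u,\tilde u_t\rangle_t\le\mathcal M_1 .
\]
For $\tilde u\in\mathcal K$, solve $\rho_t+\dv(\rho\tilde u)=0$ with data $\rho_0$. We have
\[
\int_0^{T_1}\|\tilde u\|_{C^{2,\sigma}}\,dt\le C\mathcal M_1T_1^{(1-\sigma)/2}.
\]
So, for small $T_1$, the density stays positive and is bounded in $C^{1,\sigma}$ independently of $\mathcal M_1$. It is Lipschitz in time. By interpolation, $\nabla\rho$ is $C^{\sigma/2}$ in time.

Next solve
\[
\rho u_t-\e\cL u=-\rho\tilde u\cdot\nabla\tilde u-\nabla p(\rho),\qquad u(0)=u_0,
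\]
with the boundary conditions \eqref{BC}. Since $u_0$ lies in the form domain of $\fa$, there is a unique solution in $H^1L^2\cap L^2H^2$. By Lemma \ref{lame} with $\tau=t$, it satisfies the bound defining $\mathcal K$ with the constant
\[
C\|u_0\|_{W^{1,\infty}}+C(\mathcal M_1)T_1^{1/2}.
\]
Thus the map $\tilde u\mapsto u$ preserves $\mathcal K$ when $\mathcal M_1$ is large and $T_1$ is small.

The set $\mathcal K$ is complete for the norm of $Y=L^\infty L^2\cap L^2H^1$. Consider two inputs, and denote differences by a prime. The transport equation gives
\[
\sup_t\|\rho'\|\le CT_1^{1/2}\|\tilde u'\|_Y .
\]
In the equation for $u'$, the term $\rho'u_t$ is controlled by $\|u_t\|_\infty\le\mathcal M_1t^{-1/2}$. The energy estimate then gives $\|u'\|_Y\le CT_1^{1/2}\|\tilde u'\|_Y$. So the map is a contraction for small $T_1$, and its fixed point is the desired solution.

Finally, let $(\rho',u')$ be the difference between any strong solution and the one just constructed. Let $\rho$ be the density of the former. The same estimates give
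\[
\frac d{dt}\big(\|\rho'\|^2+\|\sqrt\rho\,u'\|^2\big)\le C(1+t^{-1/2})\big(\|\rho'\|^2+\|\sqrt\rho\,u'\|^2\big).
\]
Uniqueness follows from Gronwall's lemma.
\end{proof}

\end{document}
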